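\documentclass[12pt]{amsart}
\usepackage{amssymb,euscript,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\be}{{\mathfrak b}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\ve}{{\mathfrak v}}
\newcommand{\eus}{\EuScript}
\newcommand{\ap}{\alpha}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\CH}{{\mathrm{CH}}}
\newcommand{\gr}{{\mathrm{gr}}}
\newcommand{\GR}[2]{{\mathbf{#1}}_{#2}}
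\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Feigin's contraction over the integers and in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
\noindent
Throughout, the ground ring $R$ is an integral domain of characteristic $p\ge 0$. We write $\bbk$ in place of $R$ when it is an algebraically closed field. Let $G$ be a split semisimple group scheme over $\BZ$, of rank $l$ and of any isogeny type. Choose a split maximal torus $T$ and opposite Borel subgroups $B=TU$ and $B^-=TU^-$, so that $\g=\ut\oplus\te\oplus\ut^-=\be\oplus\ut^-$.

Feigin's contraction of $\g$ \cite{Fe} is the Lie algebra $\q=\be\ltimes(\g/\be)^a$, in which $\g/\be\simeq\ut^-$ is an abelian ideal. It is the Lie algebra of $Q=B\ltimes N$, where $N$ is the vector group of $\g/\be$. The group $B$ acts on both summands of $\q$ in the natural way, and $\eta\in N$ acts by
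\begin{equation}\label{eq:adj}
  (b,\eta')\mapsto (b,\eta'-b\circ\eta),\qquad b\circ\eta:=[b,\eta]\bmod\be .
\end{equation}
Over an algebraically closed field of characteristic zero, Panyushev and Yakimova \cite{PY1} proved that $\bbk[\q]^Q$ and $\bbk[\q^*]^Q$ are polynomial algebras, that $\bbk[\q]$ and $\bbk[\q^*]$ are free modules over them, and that the enveloping algebra $\eus U(\q)$ is free over its centre. In this paper the hypothesis on the ground field is removed. For {\sl every\/} $G$ and {\sl every\/} integral domain $R$, we prove the following (Theorems~\ref{thm:adj}, \ref{thm:poly}, \ref{thm:free}, \ref{thm:deg} and Corollary~\ref{cor:U}).
\begin{itemize}
\item[\sf (1)] $R[\q]^Q$ and $R[\q^*]^Q$ are graded polynomial $R$-algebras. For $R=\bbk$, they generate the respective fields of invariants.
\item[\sf (2)] $R[\q]$ is a free $R[\q]^Q$-module and $R[\q^*]$ is a free $R[\q^*]^Q$-module.
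\item[\sf (3)] $\eus U(\q_R)^Q$ is a polynomial algebra and $\eus U(\q_R)$ is a free module over it. In particular, $\eus U(\q_\BZ)$ is free over its centre.
\item[\sf (4)] The degrees of the basic invariants in $R[\q^*]^Q$ are the degrees $d_1,\dots,d_l$ of the Weyl group and, if $p>0$, also the degrees of a minimal set of generators of the Chow ring $\CH^*(G^\vee)\otimes\BF_p$. Here $G^\vee$ is the complex Langlands dual group.
\end{itemize}
Thus, no prime has to be excluded, although new invariants appear at the torsion primes of $G^\vee$. For $\GR{E}{8}$ and $p=2$ there are twelve basic invariants, the additional ones being of degrees $3,5,9,15$, and all twelve form a regular sequence. In two respects these statements cannot be improved. Polynomiality may fail if $R$ has zero divisors (Remark~\ref{rmk:Z4}). Moreover, for $p>0$ the algebra $\eus U(\q_\bbk)$ is free over its whole centre only if $\q_\bbk$ is abelian (Theorem~\ref{thm:centre}).

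The results of \cite{PY1} have been extended to parabolic contractions \cite{PY2} and to semi-invariants \cite{Ya,Ph}, in all cases in characteristic zero. In positive characteristic, the closest work known to us is Topley's, on the symmetric invariants of centralisers in types $\mathbf A$ and $\mathbf C$ \cite{To}. The growth of the centraliser of a regular nilpotent element at bad primes goes back to Springer \cite{Sp}, and Yun and Zhu \cite{YZ} relate this centraliser to the loop homology of the dual group.

Two steps of \cite{PY1} do not survive reduction modulo $p$. First, the invariants of $Q$ are obtained there from those of $G$, and this does not give all of them at a torsion prime (Corollary~\ref{cor:high}). We use instead a morphism from $\g^*$ to Kostant's affine space $e+\be^*$, which is defined over $\BZ$. Second, freeness is deduced there from an inequality for nilpotent orbits that was checked case by case in \cite[Theorem~10.6]{Pa}. We prove a version of that inequality which includes the new invariants, uniformly in all types and characteristics, by counting jets. The idea of obtaining such inequalities from bounds on the embedding dimension is due to Brion, see the introduction to \cite{Pa}.

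\medskip\noindent
{\sl Notation.}\nopagebreak

-- \ $\Delta\supset\Delta^+\supset\Pi$ are the sets of all, positive, and simple roots, and $n=\#\Delta^+$. The Weyl group is $W$. The root vectors $e_\gamma$ form part of a Chevalley basis, with $[e_\gamma,e_{-\gamma}]=\gamma^\vee$.

-- \ $\g=\bigoplus_j\g_j$ is the grading by height, and $\rho^\vee$ is the cocharacter of the adjoint torus that defines it.

-- \ $\ve=\be^\perp\subset\g^*$ is the dual of the $B$-module $\g/\be$. We regard $\be^*$ and $\te^*$ as the subspaces $(\ut^-)^\perp$ and $(\ut\oplus\ut^-)^\perp$ of $\g^*$. As vector spaces, $\g^*=\q^*=\ve\oplus\be^*$. We never identify $\g$ with $\g^*$.

-- \ $\eus S(V)$ is the symmetric algebra of $V$. Invariants are taken in the sense of group schemes, so they commute with flat base change. Every domain is flat over $\BZ$ or over $\BF_p$. It therefore suffices to treat $R=\BZ$ and $R=\bbk$, provided that in the second case the generators are defined over the prime field.

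\section{On Kostant's slice and the Springer map over $\BZ$}\label{sect1}

\noindent
Let $e\in\ve$ be the linear form that equals $1$ on each $e_{-\ap}$, $\ap\in\Pi$, and vanishes on $\te$ and on the other root vectors. The affine space $\Sigma=e+\be^*$ is $U^-$-stable. The $\mathbb G_m$-action
\[
   t*x=t\cdot\rho^\vee(t)^{-1}x
\]
on $\g^*$ fixes $e$ and contracts $\Sigma$ to it. We use two classical facts, valid over $\BQ$.

{\sf (K1)} The quotient morphism $\g^*\to\te^*/W$ restricts to a trivial $U^-$-torsor $\Sigma\to\te^*/W$, which takes $e+h$ to the class of $h\in\te^*$ \cite[Theorem~1.2]{Ko78}.

{\sf (K2)} $G\Sigma$ is the set of regular elements, and its complement has codimension $3$ \cite{Ko63,Ve}.

\noindent
Over $\BZ$, the action of $U^-$ on $\Sigma$ need not be free. In this section, we construct a substitute for the quotient morphism and estimate the rank of its differential.

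\subsection{}
The first lemma is the coadjoint counterpart of the existence of regular nilpotent elements \cite{Sp,Ke}. Its proof borrows the Bruhat stratification from the theory of the Peterson variety, cf.~\cite{Ko96}.

\begin{lm}\label{lm:dense}
Over $\bbk$, the orbit $Be$ equals $\ve_\circ=\{u\in\ve\mid u(e_{-\ap})\ne0\text{ for all }\ap\in\Pi\}$, and $\dim G_e=l$.
\end{lm}
\begin{proof}
Write $g\in U_e(\bbk)$ as $v_1\dot wv_2$, with $v_i\in U^-$ and $\dot w$ representing $w\in W$. Then $\dot w$ takes $v_2e\in\Sigma$ to $v_1^{-1}e\in\Sigma$. Hence, for each $\ap\in\Pi$, the root $w\ap$ is either simple or negative. Let $I=\{\ap\in\Pi\mid w\ap\in\Pi\}$, and let $w_I$ be the longest element of $W_I$. Then $ww_I$ makes the roots of $I$ negative. For $\beta\in\Pi\setminus I$, the root $w\beta$ has a negative coefficient at a simple root outside $wI$, and so does $ww_I\beta\in w\beta+\BZ\, wI$. Therefore $w=w_0w_I$.

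Consider the $l$ divisors $D_\ap=\overline{B^-w_0s_\ap B^-}$ of the smooth variety $G$. The cell $B^-w_0w_IB^-$ lies in $D_\ap$ if and only if $\ap\in I$. Thus $U_e\cap\bigcap_\ap D_\ap=U_e\cap B^-=\{1\}$ as sets, and $\dim U_e\le l$ by Krull's theorem. The orbit $Ue$ is closed and lies in the affine space $\{u\in\ve\mid u(e_{-\ap})=1,\ \ap\in\Pi\}$ of dimension $n-l$. So it fills this space, and $Be=\ve_\circ$.

Finally, if $g\in B\dot wB$ fixes $e$, then $\dot w\ve$ meets $\ve_\circ$. This gives $\Pi\subset w\Delta^+$, i.e., $w=1$. Hence $\dim G_e=\dim B_e=l$.
\end{proof}

Set $\wt Y=G\times_B\ut^\perp$. It carries the proper morphism $\mu:\wt Y\to\g^*$, $[g,x]\mapsto gx$, and the morphism $h:\wt Y\to\te^*$, $[g,x]\mapsto x\vert_\te$. Consider also
\[
 \kappa:U^-\times\te^*\to\Sigma,\ \ (v,h)\mapsto v(e+h),\qquad
 a:E:=G\times\Sigma\to\g^*,\ \ (g,x)\mapsto gx .
\]

\begin{lm}\label{lm:flat}
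The following assertions hold over $\BZ$.

{\sf (i)} The map $(v,h)\mapsto[v,e+h]$ is an isomorphism $U^-\times\te^*\simeq\mu^{-1}(\Sigma)$, and $\kappa$ is finite and faithfully flat.

{\sf (ii)} The morphism $a$ is flat. If $\Omega$ is its (open) image, then $\wt\Omega:=\mu^{-1}(\Omega)\to\Omega$ is finite and faithfully flat.

{\sf (iii)} The complement of\/ $\Omega$ in the scheme $\g^*_\BZ$ has codimension at least $3$.
\end{lm}
\begin{proof}
(i) If $v\dot w\ut^\perp$ meets $\Sigma$ for some $v\in U^-(\bbk)$, then so does $\dot w\ut^\perp$. This means that $w\Delta^+$ contains no root of $-\Pi$, so $w=1$. Hence $\mu^{-1}(\Sigma)$ lies in the open subscheme $U^-\times\ut^\perp$ of $\wt Y$, where it equals $U^-\times(\ut^\perp\cap\Sigma)=U^-\times(e+\te^*)$. It follows that $\kappa$ is proper and affine, hence finite. A finite morphism between affine spaces of the same dimension is faithfully flat.

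(ii) It suffices to prove that $a$ is flat over each $\bbk$. If $g^{-1}e\in\Sigma$, then (i), applied to $[g^{-1},e]$, gives $g^{-1}e\in U^-e$, i.e., $g\in G_eU^-$. Therefore $\dim a^{-1}(e)\le l+n=\dim E-\dim\g^*$. The locus where the local fibre dimension exceeds $l+n$ is closed and $G$-stable, so it has the form $G\times Z$. The closed set $Z\subset\Sigma$ is $*$-stable and does not contain $e$, hence it is empty. Thus $a$ is an equidimensional morphism of smooth varieties, and it is flat. The second assertion follows by descent, since the base change of $\mu$ along $a$ is $\mathrm{id}_G\times\kappa$.

(iii) By {\sf (K2)}, we only need to show that $\g^*_\bbk\setminus\Omega_\bbk$ contains no divisor, because the closed fibres over $\mathsf{Spec}\,\BZ$ already have codimension one. Such a prime divisor would be stable under $G$ and under dilations. Its equation would be a homogeneous $G$-invariant of positive degree. This invariant vanishes at $e$, since $0\in\overline{Te}$. But $e\in\Omega$.
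\end{proof}

\begin{prop}\label{prop:sigma}
There are morphisms $\sigma:\g^*\to\Sigma$, $\vartheta:E\to U^-$, and $\tau:\wt Y\to U^-$, defined over $\BZ$, such that
\begin{equation}\label{eq:sigma}
 \sigma(gx)=\vartheta(g,x)\,x\ \ (x\in\Sigma),\qquad
 \sigma\circ\mu=\tau\cdot(e+h),\qquad \tau[g,e]=\vartheta(g,e).
\end{equation}
Moreover, if $\wt X=\g^*\times_\Sigma(U^-\times\te^*)$ is the fibre product of $\sigma$ and $\kappa$, then $(\mu,\tau,h):\wt Y\to\wt X$ is an isomorphism over $\Omega$.
\end{prop}
\begin{proof}
The scheme $E\times_\Omega E=\{g_1x_1=g_2x_2\}$ is affine and flat over $\BZ$. By {\sf (K1)}, over $\BQ$ there is a unique morphism $\zeta:E\times_\Omega E\to U^-$ with $x_1=\zeta x_2$. We claim that $\zeta$ is defined over $\BZ$.

Make the finite faithfully flat base change $\wt\Omega\to\Omega$. It turns $E$ into $\wt E=G\times U^-\times\te^*$, with $x=v(e+h)$, and $\wt E$ maps to $\wt\Omega$ by $(g,v,h)\mapsto[gv,e+h]$. On $\wt E\times_{\wt\Omega}\wt E$ we have $h_1=h_2$, so $\zeta=v_1v_2^{-1}$ is integral there. If $A\subset A'$ is a faithfully flat extension of torsion-free rings, then $A'\cap(A\otimes\BQ)=A$. The claim follows.

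By uniqueness, $\zeta$ is a $1$-cocycle for the fppf covering $E\to\Omega$. Lemma~\ref{lm:flat}(iii) and the vanishing of local cohomology below the depth give $H^0(\Omega,\co)=\BZ[\g^*]$ and $H^1(\Omega,\co)=0$. As $U^-$ is an iterated extension of additive groups, every $U^-$-torsor on $\Omega$ is trivial. Hence $\zeta=\vartheta(g_1,x_1)^{-1}\vartheta(g_2,x_2)$ for some $\vartheta:E\to U^-$. Consequently, $\vartheta x$ descends to $\sigma:\Omega\to\Sigma$, and $\vartheta v$ descends to $\tau:\wt\Omega\to U^-$. These morphisms satisfy \eqref{eq:sigma}, and $\sigma$ extends to $\g^*$.

After the base change $E\to\Omega$, the morphism $(\mu,\tau,h)$ becomes
\[
 \{(g,x,v,h)\mid x=v(e+h)\}\to\{(g,x,v',h)\mid \vartheta(g,x)x=v'(e+h)\},\qquad v'=\vartheta(g,x)v,
\]
which is an isomorphism. So it is an isomorphism over $\Omega$. Finally, $\wt X$ is finite over $\g^*$. The coordinates of $\tau$ are therefore integral over $\BZ[\g^*]$, and they extend to the normal scheme $\wt Y$.
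\end{proof}

\subsection{}
For the rest of this section, we work over $\bbk$. Let $X\subset\mathbb A^M$ be a normal variety of dimension $D>0$, whose ideal is generated by $M-D$ polynomials $F=(F_1,\dots,F_{M-D})$. On the smooth locus of $X$ there is the nowhere vanishing residue form $\omega$. It is characterised by the property that each $dz_{i_1}\wedge\dots\wedge dz_{i_D}$ equals $\pm\omega$ times the complementary maximal minor of $dF$. A proper birational morphism $\varphi:Y\to X$ with $Y$ smooth is a {\it crepant resolution\/} if $\varphi^*\omega$ extends to a nowhere vanishing form on $Y$.

The next lemma can be derived from inversion of adjunction \cite{EM,IR}. We give a direct proof by the jet-counting method of those papers.

\begin{lm}\label{lm:jets}
If $\varphi$ is a crepant resolution, then $\dim T_xX\le D+\dim\varphi^{-1}(x)$ for all $x\in X$.
\end{lm}
\begin{proof}
By crepancy, the maximal minors of $d\varphi$ and those of $(dF)\circ\varphi$ generate the same ideal sheaf on $Y$. In particular, over the smooth locus of $X$ the morphism $\varphi$ is \'etale, hence an isomorphism. Put $\dim T_xX=D+r$ and $\dim\varphi^{-1}(x)=d$.

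Let $O=\bbk[[t]]$. The {\it order\/} of a matrix over $O$ is the least valuation of its maximal minors. The Smith normal form shows that an $a\times b$ matrix of order $\nu<\infty$, acting on $(O/t^\nu)^b$, has a kernel of dimension
\begin{equation}\label{eq:smith}
  \nu+\nu\max(0,b-a).
\end{equation}
Let $\nu$ be the least order of $dF(\gamma)$, as $\gamma\in X(O)$ runs over the arcs with $\gamma(0)=x$. It is finite, since some irreducible curve through $x$ meets the smooth locus. Set $i=2\nu+1$ and $j=i+\nu$.

Consider the jets $\gamma=x+z_1t+\dots+z_jt^j$ with $F(\gamma)\equiv0\bmod t^{j+1}$. The coefficient of $t$ imposes only $M-D-r$ independent equations, and each further coefficient imposes $M-D$ equations. So every component of this jet variety has dimension at least $jD+r$. The jets for which $dF(\gamma)$ has order at most $\nu$ form a non-empty open subset $J$, whence $\dim J\ge jD+r$. By Hensel's lemma, each $\gamma\in J$ is congruent modulo $t^{i+1}$ to an arc $\gamma'\in X(O)$. The matrices $dF(\gamma)$ and $dF(\gamma')$ have the same order, which equals $\nu$ by minimality.

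Let $J'$ be the image of $J$ under truncation modulo $t^{i+1}$. The fibre of $J\to J'$ through $\gamma$ consists of the jets $\gamma+t^{i+1}z$, where $z\in(O/t^\nu)^M$ and $dF(\gamma)z=0$. By \eqref{eq:smith},
\[
 \dim J'\ge jD+r-(\nu+\nu D)=iD+r-\nu .
\]
On the other hand, the generic point of $\gamma'$ lies in the smooth locus. By properness, $\gamma'$ lifts to an arc $\delta\in Y(O)$ with $\delta(0)\in\varphi^{-1}(x)$, and the $M\times D$ matrix $d\varphi(\delta)$ has order $\nu$. In \'etale coordinates on $Y$, take the $i$-jets $\delta+t^{i+1-\nu}z$, where $z\in(O/t^\nu)^D$ and $d\varphi(\delta)z=0$. They form a family of dimension $\nu$, and they all have the same image in $J'$, because $2(i+1-\nu)\ge i+1$. The variety of all $i$-jets of $Y$ based in $\varphi^{-1}(x)$ has dimension $iD+d$. Hence $\dim J'\le iD+d-\nu$, and $r\le d$.
\end{proof}

Now we take
\begin{equation}\label{eq:F}
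 F:\g^*\times U^-\to\be^*,\qquad F(x,v)=v^{-1}\sigma(x)-e,
\end{equation}
and let $X$ be the zero scheme of $F$. For $u\in\ve$, put $\bar u=(u,\tau[1,u])\in X$ and $\cB_u=\{gB\in G/B\mid u\in g\ve\}$.

\begin{prop}\label{prop:tangent}
For every $u\in\ve$, we have $\dim T_{\bar u}X\le 2n+\dim\cB_u$.
\end{prop}
\begin{proof}
Since $\wt X$ is finite and flat over $\g^*$, its part over $\Omega$ is dense. Hence the proper morphism $\wt Y\to\wt X$ is onto. The equation $h=0$ defines $X$ in $\wt X$ and $Y:=G\times_B\ve=T^*(G/B)$ in $\wt Y$. We obtain a proper surjection $\varphi:Y\to X$. It is an isomorphism over the part $X_\circ$ of $X$ lying over $\Omega$. Thus $X$ is irreducible of dimension $2n$, and $X_\circ$ is smooth. Being defined by $n+l$ equations in an affine space of dimension $3n+l$, the scheme $X$ is a complete intersection.

By Lemma~\ref{lm:dense}, the finite morphism $X\to\g^*$ takes $X\setminus X_\circ$ into the union of the sets $G\ve_\ap$, where $\ve_\ap=\{u\in\ve\mid u(e_{-\ap})=0\}$ and $\ap\in\Pi$. Each $\ve_\ap$ is stable under a minimal parabolic subgroup, so $\dim G\ve_\ap\le 2n-2$. By Serre's criterion, $X$ is normal.

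As a cotangent bundle, $Y$ has a nowhere vanishing form of top degree. Its ratio to $\varphi^*\omega$ is an invertible function on $X_\circ$, hence on $X$. So $\varphi$ is crepant. Since $\varphi^{-1}(\bar u)$ embeds in $\cB_u$, it remains to apply Lemma~\ref{lm:jets}.
\end{proof}

\section{Adjoint invariants of $Q$}\label{sect2}

\noindent
The adjoint representation behaves as in characteristic zero unless some root $\gamma$ has zero differential $d\gamma$ on $\te_\bbk$. Suppose that $d\gamma=0$. Then $p=2$, $\gamma/2$ is a character of $T$, and $\gamma$ pairs evenly with all coroots. So $\gamma$ is a long root in a component of type $\GR{C}{k}$, $k\ge1$. The $W$-orbit of $\gamma/2$ spans the weight lattice of this component. Therefore
\begin{equation}\label{eq:dgamma}
 d\gamma=0\ \Longleftrightarrow\ p=2\text{ and $\gamma$ is a long root of a direct factor $Sp_{2k}$ of $G$}.
\end{equation}

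\begin{thm}\label{thm:adj}
The algebra $R[\q]^Q$ is polynomial, and $R[\q]$ is a free module over it. The basic invariants are $l$ coordinates on $\te$ and, if $p=2$, also one invariant of each of the degrees $2,4,\dots,2k$ for every direct factor $Sp_{2k}$ of $G$. Furthermore, $\bbk(\q)^Q$ is the fraction field of\/ $\bbk[\q]^Q$.
\end{thm}
\begin{proof}
The projection $\q\to\te$ is $Q$-invariant. Over $\bbk$, let $\q^0$ be the sum of $\te$ and the root spaces with $d\gamma=0$. For generic $t\in\te$ we have $[\q,t]+\q^0=\q$, so $Q\q^0$ is dense in $\q$. Hence restriction embeds $\bbk(\q)^Q$ in $\bbk(\q^0)^T$. This proves the theorem if $\q^0=\te$. It also gives $\BZ[\q]^Q=\BZ[\q]\cap\BQ[\te]=\BZ[\te]$.

In view of \eqref{eq:dgamma}, it remains to consider $G=Sp_{2l}$ and $p=2$. Here $\g$ consists of the matrices $\left(\begin{smallmatrix}A&C\\ C'&A^\top\end{smallmatrix}\right)$ with $C$ and $C'$ symmetric. The subalgebra $\be$ is given by the conditions that $C'=0$ and $A$ is upper triangular. Take $b\in\be$ with blocks $A,C$, and $\eta\in\g$ with lower left block $C'$. Let $z$ and $y$ be the diagonals of $C$ and $C'$, written as columns. Put $\bar A=(A_{ij}^2)$ and $M=\mathrm{adj}(\lambda-A)$. The derivative of $x\mapsto\det(\lambda-x)$ at $b$ in the direction $\eta$ vanishes if $C'=0$, because the determinant is then a square. In general, it equals
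\[
 \mathrm{tr}(MCM^\top C')=\sum_{i,j}y_iM_{ij}^2z_j=y^\top\mathrm{adj}(\lambda^2-\bar A)\,z .
\]
This is a $B$-invariant function on $\be\oplus\g/\be$. It is also invariant under \eqref{eq:adj}, since the differential at $b$ of a $G$-invariant kills $[b,\g]$. The coefficients of the characteristic polynomial of $\bar A$ lie in $\bbk[\te]$. Expanding the adjugate matrix in powers of $\lambda$, we conclude that
\[
  H_j=y^\top\bar A^jz,\qquad 0\le j\le l-1,
\]
are $Q$-invariants, of degrees $2j+2$.

Put $t_i=A_{ii}$. We claim that the common zero set of the $t_i$ and the $H_j$ has codimension $2l$. On this set, $\bar A$ is strictly upper triangular and $y$ annihilates the span $L$ of the vectors $\bar A^jz$. Suppose that $\dim L=l-r$ and that $L$ lies in a Schubert cell of dimension $d$. The strictly upper triangular matrices preserving $L$ form a space of dimension $\binom l2-d$, and $z\in L$. Hence the pairs $(A,z)$ with $\dim L=l-r$ form a set of dimension at most $\binom l2+l-r$, i.e., of codimension at least $r$. For each such pair, $y$ is subject to $l-r$ conditions. This proves the claim.

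Thus the $t_i$ and $H_j$ form a regular sequence, and $\bbk[\q]$ is a free module over the polynomial algebra $S$ that they generate. On $\q^0$ we have $H_j=\sum_it_i^{2j}y_iz_i$. By the Vandermonde determinant, the restriction of $S$ generates the field $\bbk(t_i,y_iz_i)=\bbk(\q^0)^T$. Therefore $\bbk(\q)^Q$ is the fraction field of $S$. By freeness, this field meets $\bbk[\q]$ in $S$.
\end{proof}

\section{Coadjoint invariants of $Q$}\label{sect3}

\noindent
We write the elements of $\q^*$ as pairs $(u,\xi)$, with $u\in\ve$ and $\xi\in\be^*$. By \eqref{eq:adj}, an element $\eta\in N$ fixes $u$ and adds to $\xi$ the linear form $b\mapsto u([b,\eta])$. Hence, over $\bbk$,
\begin{equation}\label{eq:N}
  N\cdot(u,\xi)=(u,\ \xi+\mathrm{Ann}\,\be_u),\qquad\text{where }\ \be_u=\{b\in\be\mid b\cdot u=0\}.
\end{equation}
Put $m=\dim\be_e$. By Lemma~\ref{lm:dense}, we have $m\ge l$, with equality if $p=0$.

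For $c\in\be$, let $F_c=\langle F,c\rangle$ be the corresponding component of the morphism \eqref{eq:F}. Define $P_c(u)\in\g$ to be the partial differential of $F_c$ along $\g^*$ at the point $\bar u$. The map $(c,u)\mapsto P_c(u)$ is linear in $c$, polynomial in $u$, and defined over $\BZ$.

\begin{lm}\label{lm:cov}
If $c\in\be_e$ and $g\in B(\bbk)$, then $P_c(ge)=\Ad(g)c$. Consequently, $P_c$ is a $B$-equivariant morphism $\ve\to\be$, and $P_c(u)\in\be_u$ for all $u\in\ve$. If $c\in\g_j$, then $P_c$ is homogeneous of degree $j$.
\end{lm}
\begin{proof}
Put $v=\tau[g,e]=\vartheta(g,e)$ and define $\Phi:\g^*\to\Sigma$ by $\Phi(x)=v^{-1}\sigma(gx)$. We have to show that $c\circ d_e\Phi=c$, as linear forms on $\g^*=\ve\oplus\be^*$. By \eqref{eq:sigma},
\[
 \Phi(x)=v^{-1}\vartheta(g,x)\,x\quad(x\in\Sigma),\qquad \Phi(u)=v^{-1}\tau[g,u]\,e\quad(u\in\ve).
\]
In both formulae, the factor from $U^-$ equals $1$ at the point $e$. Therefore, modulo $\ut^-\!\cdot e$, the map $d_e\Phi$ is the identity on $\be^*$ and zero on $\ve$. Since $c$ annihilates both $\ut^-\!\cdot e$ and $\ve$, the first assertion follows. The others follow from the density of $Be$ in $\ve$ and the equality $\rho^\vee(t)e=te$.
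\end{proof}

Following \cite{PY1}, we attach to the covariant $P_c$, $c\in\be_e$, the polynomial
\[
  \widehat P_c(u,\xi)=\langle\xi,P_c(u)\rangle .
\]
It is $Q$-invariant by Lemma~\ref{lm:cov} and \eqref{eq:N}. If $c\in\g_j$, then $\widehat P_c\in\eus S^j(\g/\be)\otimes\be$. Choose a homogeneous basis $c_1,\dots,c_m$ of $\be_e$, and put $P_i=P_{c_i}$ and $\widehat P_i=\widehat P_{c_i}$. For $p>0$, we take this basis over $\BF_p$. For $p=0$, we take a basis of the lattice $(\be_\BZ)_e$, which is a direct summand of $\be_\BZ$ of rank $m=l$.

\begin{thm}\label{thm:poly}
The polynomials $\widehat P_1,\dots,\widehat P_m$ are algebraically independent and generate the $R$-algebra $R[\q^*]^Q$. For $R=\bbk$, they also generate the field $\bbk(\q^*)^Q$.
\end{thm}
\begin{proof}
As in \cite[Section~3]{PY2}, we restrict functions to the subspace $\{e\}\times\be^*$ of $\q^*$. Its $B$-saturation is dense by Lemma~\ref{lm:dense}, so restriction is well defined and injective on $\bbk(\q^*)^Q$. By \eqref{eq:N}, it takes $\bbk[\q^*]^Q$ into $\eus S(\be_e)$, and $\bbk(\q^*)^Q$ into the fraction field of $\eus S(\be_e)$. It takes $\widehat P_i$ to $c_i$. This proves the theorem over $\bbk$.

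The restriction of an element of $\BZ[\q^*]^Q$ lies in $\eus S(\be_\BZ)\cap\BQ[c_1,\dots,c_l]$. This intersection is $\BZ[c_1,\dots,c_l]$, because the $c_i$ form part of a basis of $\be_\BZ$. Hence the theorem holds over $\BZ$ as well.
\end{proof}

\begin{rmk}\label{rmk:Z4}
For $G=SL_2$ over the ring $\BZ/4$, the invariants of degree one in $\eus S(\q)$ are $0$ and $2\ap^\vee$. So $\eus S(\q)^Q$ is not a projective $\BZ/4$-module, and it cannot be a polynomial algebra.
\end{rmk}

\begin{prop}\label{prop:ineq}
Over $\bbk$, for every $u\in\ve$ we have
\begin{equation}\label{eq:ineq}
  \dim\mathrm{span}\{P_1(u),\dots,P_m(u)\}+\dim\cB_u\ge m .
\end{equation}
\end{prop}
\begin{proof}
The linear map $c\mapsto d_{\bar u}F_c$ on $\be$ has a kernel of dimension $\dim T_{\bar u}X-2n$. Identify the tangent spaces of $U^-$ with $\ut^-$ by left translations. Then the partial differential of $F_c$ along $U^-$ at $\bar u$ is $\eta\mapsto-\langle\eta\cdot e,c\rangle=\langle c\cdot e,\eta\rangle$. As $c\cdot e\in\ve$, it vanishes if and only if $c\in\be_e$. So the kernel in question is $\{c\in\be_e\mid P_c(u)=0\}$. Its dimension is at most $\dim\cB_u$ by Proposition~\ref{prop:tangent}.
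\end{proof}

For $p=0$ one has $2\dim\cB_u=\dim\g_u-l$, and \eqref{eq:ineq} becomes the inequality of \cite[Theorem~10.6]{Pa}.

\begin{thm}\label{thm:free}
$R[\q^*]$ is a free $R[\q^*]^Q$-module, with a homogeneous basis.
\end{thm}
\begin{proof}
1) Let $R=\bbk$. The variety $\{(u,gB)\mid u\in\ve\cap g\ve\}$ has dimension $n$, since over the Schubert cell of $w$ it is a vector bundle of rank $n-\ell(w)$. Let $\ve^{(r)}$ be the set of all $u\in\ve$ for which the vectors $P_i(u)$ span a space of dimension $m-r$. On this set $\dim\cB_u\ge r$ by \eqref{eq:ineq}, whence $\dim\ve^{(r)}\le n-r$. The part of the null-cone $\{\widehat P_1=\dots=\widehat P_m=0\}$ lying over $\ve^{(r)}$ therefore has dimension at most
\[
  (n-r)+\dim\be-(m-r)=\dim\q-m .
\]
Thus the $\widehat P_i$ form a homogeneous regular sequence, over $\bbk$ and over its prime field. This is equivalent to freeness.

2) Let $R=\BZ$. Modulo any prime, $c_1,\dots,c_l$ form part of a homogeneous basis of $\be_e$. By 1), the sequence $\widehat P_1,\dots,\widehat P_l$ is then regular over every field. Put $A=\BZ[\q^*]/(\widehat P_1,\dots,\widehat P_l)$. The Poincar\'e series of $A\otimes\bbk$ does not depend on $\bbk$, so the graded components of $A$ are free abelian groups. Lift a homogeneous basis of $A$ to $\BZ[\q^*]$. The lifts generate the $\BZ[\q^*]^Q$-module $\BZ[\q^*]$, by induction on the degree. They are linearly independent, since this is true over $\BQ$.
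\end{proof}

\begin{cor}\label{cor:U}
We have $\gr\bigl(\eus U(\q_R)^Q\bigr)=\eus S(\q_R)^Q$. The algebra $\eus U(\q_R)^Q$ is polynomial in $m$ variables, and $\eus U(\q_R)$ is a free module over it. If $p=0$, this algebra is the centre of\/ $\eus U(\q_R)$.
\end{cor}
\begin{proof}
Since $\g/\be$ is a $Q$-stable abelian ideal, multiplication defines $Q$-equivariant maps from $\eus S(\g/\be)\otimes\q$ to $\eus S(\q)$ and to $\eus U(\q)$. By the Poincar\'e--Birkhoff--Witt theorem, they have the same kernel. Each $\widehat P_i$ lies in the image of the first map, so it is the symbol of a $Q$-invariant in $\eus U(\q)$. Such invariants are central. The first three assertions now follow from Theorems~\ref{thm:poly} and~\ref{thm:free} by lifting the generators and a homogeneous basis. If $p=0$, then $Q$-invariance and $\q$-invariance can be tested over the fraction field of $R$, where they are equivalent.
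\end{proof}

\section{Further properties of the invariants in positive characteristic}\label{sect4}

\subsection{}
We first compute the degrees of the basic invariants. Let $U^-_e$ be the scheme-theoretic stabiliser of $e$ in $U^-$. The ring $\BZ[U^-\times\te^*]$ is graded so that $\te$ has degree $1$ and the coordinate on the root subgroup of $-\gamma$ has degree $\mathrm{ht}\,\gamma$. The morphism $\kappa$ is equivariant for the corresponding $\mathbb G_m$-action and the action $*$ on $\Sigma$. So $\BZ[\kappa^{-1}(e)]$ and $\BZ[U^-_e]$ are graded.

Note that $\te_\BZ$ is the character lattice of the dual torus. We need three known facts.

{\sf (a)} Let $\cC=\eus S(\te_\BQ)/(\eus S(\te_\BQ)^W_+)$, with the operators $\partial_\ap=(1-s_\ap)/\ap^\vee$, $\ap\in\Pi$, and their products $\partial_w$. Put $z=|W|^{-1}\prod_{\gamma>0}\gamma^\vee$. Then $\CH^*(G^\vee/B^\vee)$ is the lattice in $\cC$ spanned by the $\partial_wz$. It is also the set of $f\in\cC$ such that all $\partial_wf$ have integral constant terms \cite{BGG,De}.

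{\sf (b)} $\CH^*(G^\vee)$ is the quotient of $\CH^*(G^\vee/B^\vee)$ by the ideal generated by $\te_\BZ$ \cite{Gr}.

{\sf (c)} If $\cH=\BZ[x_1,\dots,x_k]/(f_1,\dots,f_k)$ is finite and free over $\BZ$, then $\mathrm{Hom}_\BZ(\cH,\BZ)$ is a free $\cH$-module of rank one. It has a generator $\lambda$ with $\mathrm{Tr}_{\cH/\BZ}=\det(\partial f_i/\partial x_j)\,\lambda$. This is a theorem of Tate, see \cite[Appendix]{MR}.

\begin{lm}\label{lm:chow}
There is an isomorphism of graded rings $\BZ[U^-_e]\simeq\CH^*(G^\vee)$.
\end{lm}
\begin{proof}
Put $\cH=\BZ[\kappa^{-1}(e)]$, so that $\BZ[U^-_e]=\cH/\te_\BZ\cH$. By Lemma~\ref{lm:flat}(i), $\cH$ is finite and free over $\BZ$. By {\sf (K1)}, over $\BQ$ we have $U^-\times\te^*\simeq\Sigma\times_{\te^*/W}\te^*$. Hence $\cH$ is a lattice in $\cC$, and its elements have integral constant terms. In view of {\sf (a)} and {\sf (b)}, it suffices to show that $\cH$ is stable under the $\partial_\ap$ and contains $z$.

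Let $x_{-\ap}(t)$ be the root subgroup of $-\ap$, where $\ap\in\Pi$. Let $e_\ap^*$ be the vector of the dual basis corresponding to $e_\ap$. A computation in rank one gives
\[
  x_{-\ap}(t)(e+h)=e+(h-t\ap)+t\bigl(h(\ap^\vee)-t\bigr)e_\ap^* .
\]
Therefore the map $s_\ap(v,h)=\bigl(v\,x_{-\ap}(-h(\ap^\vee)),\,h-h(\ap^\vee)\ap\bigr)$ satisfies $\kappa\circ s_\ap=\kappa$. It is the identity modulo the function $\ap^\vee$. Thus $(1-s_\ap)/\ap^\vee$ is a $\BZ[\Sigma]$-linear operator on $\BZ[U^-\times\te^*]$, and it induces $\partial_\ap$ on $\cH$.

The Jacobian of $\kappa$ is, up to sign, the determinant of the matrix $\bigl((e+h)([e_\beta,e_{-\gamma}])\bigr)_{\beta,\gamma>0}$. This matrix is triangular with respect to height, so the Jacobian equals $\pm\prod_{\gamma>0}\gamma^\vee$. The trace of $\cH$ is $|W|\varepsilon$, where $\varepsilon$ is the constant term. Writing $\varepsilon=z'\lambda$ with $z'\in\cH$, we deduce from {\sf (c)} that $z'=\pm z$.
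\end{proof}

\begin{thm}\label{thm:deg}
Let $b_1,\dots,b_s$ be the degrees of a minimal set of homogeneous generators of\/ $\CH^*(G^\vee)\otimes\bbk$. Then $m=l+s$, and the degrees of $\widehat P_1,\dots,\widehat P_m$ are $d_1,\dots,d_l,b_1,\dots,b_s$.
\end{thm}
\begin{proof}
For $j\ge0$, consider the pairing $\g_j\times\g_{-j-1}\to\bbk$, $(c,\eta)\mapsto e([c,\eta])$. Its left kernel is $\be_e\cap\g_j$, whose dimension is the number of basic invariants of degree $j+1$. Its right kernel is the component of height $-j-1$ in the tangent space of $(U^-_e)_\bbk$ at $1$. By Lemma~\ref{lm:chow}, this component has dimension $\#\{i\mid b_i=j+1\}$. The two dimensions differ by $\dim\g_j-\dim\g_{j+1}$. By the classical duality between heights and exponents, this difference equals $\#\{i\mid d_i=j+1\}$.
\end{proof}

One has $s>0$ exactly when $p$ is a torsion prime of $G^\vee$ \cite{Gr,De}, and the numbers $b_i$ are tabulated in \cite{Kac}. For simple {\sl adjoint\/} groups $G$, the additional degrees are as follows.
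\[
\begin{array}{c|c|c|c|c|c|c}
 &\GR{C}{l}&\GR{D}{l}&\GR{G}{2}&\GR{F}{4},\ \GR{E}{6}&\GR{E}{7}&\GR{E}{8}\\ \hline
p=2&\text{odd }b,\ 3\le b\le l&\text{odd }b,\ 3\le b<l&3&3&3,5,9&3,5,9,15\\
p=3&-&-&-&4&4&4,10\\
p=5&-&-&-&-&-&6
\end{array}
\]

\subsection{}
For a homogeneous $f\in\eus S(\g)^G$, let $f^\bullet$ be its component of highest degree in $\ut^-$, relative to $\g=\be\oplus\ut^-$. Let $\eus L^\bullet$ be the span of all $f^\bullet$. It has the same Poincar\'e series as $\eus S(\g)^G$. In characteristic zero, $\eus L^\bullet=\eus S(\q)^Q$ by \cite{PY1}.

\begin{cor}\label{cor:high}
Over $\bbk$, the equality $\eus L^\bullet=\eus S(\q)^Q$ holds if and only if $p$ is not a torsion prime of $G^\vee$.
\end{cor}
\begin{proof}
As $G(e+\te^*)=\Omega$, restriction to $e+\te^*$ is injective on $\eus S(\g)^G$. So the space of $G$-invariants of degree at most $k$ has dimension $O(k^l)$, and the equality forces $m=l$.

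Conversely, let $m=l$. Then $\ut^-\!\cdot e=\mathrm{Ann}\,\be_e\subset\be^*$ has dimension $n$. Choose a graded complement $\es\simeq\be_e^*$ to it in $\be^*$. The action map $U^-\times(e+\es)\to\Sigma$ is equivariant for contracting $\mathbb G_m$-actions, and its differential at the fixed point is bijective. Hence it is an isomorphism. Extend $c_i$ from $e+\es$ to a $U^-$-invariant function on $\Sigma$, and compose with $\sigma$. By \eqref{eq:sigma}, this gives a homogeneous $G$-invariant $f_i$ that vanishes on $\ve$ and satisfies $d_ef_i=c_i$. By $B$-equivariance, $d_uf_i=P_i(u)$ for $u\in\ve$, that is, $f_i^\bullet=\widehat P_i$. Since restriction to $e+\es$ is injective, the $f_i$ generate $\eus S(\g)^G$. Comparing Poincar\'e series completes the proof.
\end{proof}

\subsection{}
For $p>0$, the centre $\eus Z$ of $\eus U=\eus U(\q_\bbk)$ contains the $p$-centre and is therefore larger than $\eus U^Q$. The last theorem explains why Corollary~\ref{cor:U} has to be stated for $\eus U^Q$.

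\begin{thm}\label{thm:centre}
Let $p>0$. Then $\eus U$ is a free $\eus Z$-module if and only if\/ $\q_\bbk$ is abelian, that is, $p=2$ and $G=(SL_2)^l$.
\end{thm}
\begin{proof}
If $p=2$ and $G=(SL_2)^l$, then $\q$ is abelian and $\eus U=\eus Z$. Otherwise, by \eqref{eq:dgamma}, some irreducible component of $\Delta$ contains a root with nonzero differential. This component has more roots of height $1$ than of height $2$, so it supports a nonzero $c=\sum c_\ap e_\ap\in\be_e\cap\g_1$. There is a simple root $\ap$ with $c_\ap\ne0$ and $d\ap\ne0$. Indeed, otherwise $c$ would be a multiple of $e_{\ap_k}$, where $\ap_k$ is the long simple root of $\GR{C}{k}$, $k\ge2$. This is impossible, since $e([e_{\ap_k},e_{-\ap_k-\ap_{k-1}}])=\pm1$.

Grade $\eus U$ by the lattice $\BZ\Delta\oplus\BZ\delta$, giving $\te$, $e_\gamma$, $e_{-\gamma}$ ($\gamma>0$) the weights $0$, $\gamma$, $\delta-\gamma$. The $2n$ nonzero weights $\beta$ of $\q$ are primitive and pairwise non-proportional, and they lie in an open half-space. The centre is graded. By the existence of the $p$-centre, $\eus Z$ is finitely generated, $\eus U$ is finite over $\eus Z$, and $\eus U_0=\eus S(\te)$ is finite over $\eus Z_0$. Let $K$ be the fraction field of $\eus Z_0$.

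Assume that $\eus U$ is free over $\eus Z$. Since $\eus U$ has finite global dimension, so does $\eus Z$. The connected graded $K$-algebra $K\otimes_{\eus Z_0}\eus Z$ is then regular, hence polynomial. It has $2n$ homogeneous generators, which we may take in $\eus Z$. Let $\lambda_1,\dots,\lambda_{2n}$ be their weights. Comparing multigraded Poincar\'e series, we see that $\prod_\beta(1-q^\beta)$ divides $\prod_i(1-q^{\lambda_i})$ in the rational group algebra of the lattice. Each $1-q^\beta$ is prime, and it divides $1-q^\lambda$ only if $\lambda\in\BZ\beta$. Hence the $\lambda_i$ are positive integer multiples of the weights $\beta$, one for each $\beta$.

By $T$-invariance, $\widehat P_c=\sum_{\gamma>0}c_\gamma e_{-\gamma}e_\gamma$, where the coefficients at the simple roots are those of $c$. The same expression defines a central element $w\in\eus U$ of weight $\delta$, see the proof of Corollary~\ref{cor:U}. Expressing $w$ through the generators and clearing denominators, we obtain
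\[
  wz_0=\sum_{\gamma>0}z_\gamma y_\gamma,\qquad 0\ne z_0\in\eus Z_0,\quad z_\gamma\in\eus Z_{\delta-\gamma},\quad y_\gamma\in\eus U(\be).
\]
Both sides lie in $\bigoplus_{\gamma>0}e_{-\gamma}\,\eus U(\be)$, and we compare the coefficients of $e_{-\ap}$. On the left, the coefficient is $c_\ap e_\ap z_0\ne0$. In $z_\gamma$, it is an element of $\eus U(\be)$ of weight $\ap-\gamma$, so it vanishes for $\gamma\ne\ap$. Finally, $z_\ap=0$, because $z_\ap$ commutes with $\te$ and $d\ap\ne0$. This is a contradiction.
\end{proof}

\end{document}
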